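\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Pb}{\overline\Phi}
\newcommand{\Rc}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Cram\'er asymptotics and large deviations for the excursion volume of random hyperspherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The excursion volume of a Gaussian eigenfunction on $\Sd$ at a nonzero level is known to satisfy a quantitative Central Limit Theorem. We replace its additive error by a relative one, valid down to probabilities exponentially small in the dimension $n$ of the eigenspace. This gives Cram\'er's estimate with error $(1+x^3)/\sqrt n$, moderate deviations at all scales below $\sqrt n$, and an explicit large deviation rate near the mean. We show that this rate can fail far from the mean. We also treat general non-smooth functionals, including the Defect.
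\end{abstract}

\section{Introduction and main results}

\subsection{Random hyperspherical harmonics}

Let $\sigma$ be the uniform probability measure on $\Sd$, $d\ge2$, and $\|\cdot\|$ the norm of $L^2(\sigma)$. Let $\mathcal H_\ell$ be the space of real spherical harmonics of degree $\ell$, of dimension $n\asymp\ell^{d-1}$, with orthonormal basis $Y_1,\dots,Y_n$. The $\ell$-th Gaussian eigenfunction is
\[
T_\ell(\xi)=\langle a,e_\xi\rangle,\qquad e_\xi:=n^{-1/2}(Y_1(\xi),\dots,Y_n(\xi)),\qquad \xi\in\Sd,
\]
where $a$ is a standard Gaussian vector in $\R^n$. Its covariance is $G(\xi,\xi')=\langle e_\xi,e_{\xi'}\rangle=G_\ell(\xi\cdot\xi')$, where $G_\ell$ is the Gegenbauer polynomial normalized by $G_\ell(1)=1$. We study the excursion volume and the nonlinear functionals
\[
S_\ell(z):=\sigma\{T_\ell>z\},\qquad S_\ell(M):=\int M(T_\ell)\,d\sigma .
\]
Since $S_\ell(-z)$ has the law of $1-S_\ell(z)$, negative levels need no separate treatment.

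A tilde means that a variable is centered and divided by its standard deviation. Throughout, $Z$ is standard Gaussian with density $\phi$, and $\Pb(x):=\P(Z\ge x)$. The $H_j$ are the Hermite polynomials, and $J_j(M):=\E[M(Z)H_j(Z)]$. Unless stated otherwise, constants $c,C>0$ and implied constants depend only on $d$ and on $z$ (or $M$), and $\ell$ is large enough. We set
\[
\beta:=\ell^{-1}\log\ell\quad(d=2),\qquad \beta:=\ell^{-1}\quad(d\ge3).
\]

\subsection{Previous work}

The Central Limit Theorem for $S_\ell(z)$ on $\mathbb S^2$ is due to Marinucci and Wigman \cite{MW1,MW3}. The main theorem on excursion volumes in Rossi's thesis \cite[Theorem 5.1.1]{Ro}, obtained with Marinucci \cite{MR}, is the Wasserstein bound
\begin{equation}\label{source}
d_W(\widetilde S_\ell(z),Z)=O(\ell^{-1/2}),\qquad z\neq0,\ d\ge2 .
\end{equation}
It extends to $S_\ell(M)$ when $J_2(M)\ne0$. For smooth $M$, Caramellino, Giorgio and Rossi \cite{CGR} obtained almost the same rate in total variation. The Defect $S_\ell(\operatorname{sgn})$ has $J_2=0$. For even $\ell$ its variance is of order $\ell^{-d}$ (\cite{MW2}, \cite[Theorem 6.2.2]{Ro}), and the rate $(\log\ell)^{-1/4}$ is proved in \cite{Ro2}.

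An additive error that is polynomial in $\ell$, whatever its exponent, determines $\P(\widetilde S_\ell\ge x)$ only for $x=O(\sqrt{\log\ell})$. Relative error estimates are available within a fixed Wiener chaos \cite{ST,FK}, but $S_\ell(z)$ has an infinite, slowly converging chaos expansion. For nodal lengths, Macci, Rossi and Todino \cite{MRT} proved moderate deviations at very slowly growing scales. Exponential concentration for random spherical harmonics goes back to Nazarov and Sodin \cite{NS}; see Muirhead and Wigman \cite{MuW} for recent work on sign and volume balance. To our knowledge, the tail asymptotics of $S_\ell(z)$ at polynomial scales have not been determined before.

\subsection{Main results}

Fix $z>0$. For $r>0$ and $0<s<1/2$ define
\[
\eta(r):=\operatorname{sgn}(r-1)\sqrt{r^2-1-2\log r},\qquad
r(s):=\frac{z}{\Pb^{-1}(s)},\qquad I(s):=\frac{\eta(r(s))^2}{2}.
\]
The map $\eta$ is an increasing diffeomorphism from $(0,\infty)$ onto $\R$, and $\eta'(1)=\sqrt2$. The number $r(s)$ is the factor by which $T_\ell$ must be multiplied to move its mean excursion volume from $\Pb(z)$ to $s$.

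\begin{theorem}\label{main}
Let $d\ge2$ and $z>0$. There is $c>0$ such that, uniformly for $|s-\Pb(z)|\le c$,
\[
\P(S_\ell(z)\ge s)=\Pb\left(x+O\Big(\frac{1+\beta x^2}{\sqrt n}\Big)\right),
\qquad\text{where}\quad x:=\frac{z\phi(z)\,\eta(r(s))}{\sqrt{2\Var S_\ell(z)}} .
\]
\end{theorem}

Here $x$ ranges over an interval of length comparable to $\sqrt n$. The error is inside the argument of $\Pb$, so the statement controls both tails.

\begin{cor}\label{cor}
Let $d\ge2$ and $z>0$.
\begin{enumerate}
\item[(a)] Uniformly for $0\le x\le c\sqrt n$,
\[
\P(\pm\widetilde S_\ell(z)\ge x)=\Pb(x)\exp\left(O\Big(\frac{1+x^3}{\sqrt n}\Big)\right).
\]
\item[(b)] The resulting range $x=o(n^{1/6})$ of Gaussian tail equivalence is optimal when $z^2\ne5/3$. Indeed, for $x=\tau n^{1/6}$ with $\tau>0$ fixed,
\[
\P(\widetilde S_\ell(z)\ge x)/\Pb(x)\longrightarrow\exp\big((3z^2-5)\tau^3/(6\sqrt2)\big).
\]
\item[(c)] For fixed $s$ with $0<s-\Pb(z)\le c$ we have $n^{-1}\log\P(S_\ell(z)\ge s)\to-I(s)$. The same holds for $\P(S_\ell(z)\le s)$ when $0<\Pb(z)-s\le c$.
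\item[(d)] If $d=2$ and $\delta:=s-\Pb(z)\in(0,c]$ is fixed, then
\[
\P(S_\ell(z)\ge s)=e^{-nI(s)}\,\ell^{\,-\frac12+\frac{(z^2-3)^2}{2\pi^2}I(s)+O(\delta^3)+o(1)} .
\]
\end{enumerate}
\end{cor}

Part (a) is Cram\'er's classical estimate for $n$ independent summands. It contains \eqref{source}: since $|\widetilde S_\ell(z)|\le C\sqrt n$, integration in $x$ gives $d_W=O(n^{-1/2})$. As $I(s)\asymp\delta^2$, part (d) shows that on $\mathbb S^2$ the usual prefactor $n^{-1/2}$ is wrong by a power of $\ell$, for small $\delta$ and $z^2\neq3$.

We call $M:\R\to\R$ \emph{admissible} if it is bounded and measurable and, when $d=2$, of bounded variation. We write $\|M\|_*$ for its supremum norm, plus its total variation when $d=2$.

\begin{theorem}\label{general}
Let $M$ be admissible, and consider degrees $\ell$ for which $N:=n^2\Var S_\ell(M)>0$.
\begin{enumerate}
\item[(a)] For all $x\ge0$, $\P(|\widetilde S_\ell(M)|\ge x)\le4\exp(-c\min\{x^2,x\sqrt N\})$.
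\item[(b)] If $N\to\infty$ and $0\le x=o(N^{1/6})$, then $\P(\pm\widetilde S_\ell(M)\ge x)\sim\Pb(x)$.
\item[(c)] If $x\to\infty$ and $x=o(\sqrt N)$, then $\log\P(\pm\widetilde S_\ell(M)\ge x)\sim-x^2/2$.
\item[(d)] Suppose $J_2(M)\ne0$ and put $m(r):=\E M(rZ)$. If $|r-1|\le c$ and $m(r)>m(1)$, then $n^{-1}\log\P(S_\ell(M)\ge m(r))\to-\eta(r)^2/2$.
\end{enumerate}
\end{theorem}

When $J_2(M)\neq0$ we have $N\asymp n$ and $|\widetilde S_\ell(M)|\le C\sqrt N$, so the range in (c) is the largest possible. For the Defect at even degrees, $N\asymp\ell^{d-2}$. Thus (b) and (c) apply to it for $d\ge3$, while for $d=2$ part (a) gives exponential tails uniformly in $\ell$.

One might hope that $I$ is the rate function on all of $(0,1/2)$, or that (c) extends beyond $\sqrt N$ when the second chaos vanishes. Both statements are false in general.

\begin{prop}\label{sharp}
\begin{enumerate}
\item[(a)] Suppose that $d=2$ and $z>0$, or that $d\ge3$ and $z$ is large enough. Then for some $s\in(\Pb(z),1/2)$,
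\[
\liminf_{\ell\to\infty} n^{-1}\log\P(S_\ell(z)\ge s)>-I(s).
\]
\item[(b)] Let $d\ge3$, and let $M$ be admissible with $J_2(M)=0$ and $J_{2k}(M)\ne0$ for some $k\ge2$. Then $N\asymp\ell^{d-2}$. Moreover, for each $\tau\ge1$ and $\ell\ge\ell_0(\tau)$,
\[
\log\P(|\widetilde S_\ell(M)|\ge\tau\sqrt N)\ge-C\tau N .
\]
\end{enumerate}
\end{prop}

Hence, for $d\ge3$, the range in Theorem \ref{general}(c) is optimal whenever the even part of $M$ is not a.e.\ constant. We do not determine the optimal range for odd $M$, such as the Defect, nor the rate function of $S_\ell(z)$ far from the mean.

\subsection{Steps of the proofs}

We write a functional as the terminal value of a Brownian martingale. The key step, Proposition \ref{key}, shows that the square root of its quadratic variation is sub-Gaussian at scale $1/n$, even for discontinuous $M$. The singularity of $M$ is absorbed by a Hardy-type inequality in time and by the decay of high moments of $G_\ell$. This is enough for Theorem \ref{general}.

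For Theorem \ref{main} we then write $\{S_\ell(z)\ge s\}=\{Rq\ge z\}$, where $R=\|T_\ell\|$ and $q$ is a quantile of $T_\ell/R$. These two variables are independent, the law of $R$ is explicit, and Proposition \ref{key} controls $q$.

Several ideas come from elsewhere. Transferring concentration through an entropy-minimizing drift follows F\"ollmer \cite{Fo}, Djellout, Guillin and Wu \cite{DGW} and Lehec \cite{Le}. For martingale embeddings in normal approximation, see \cite{EMZ}. Proposition \ref{key} is a non-smooth counterpart of second order Poincar\'e and concentration inequalities \cite{Ch,AW}. The linearization of the quantile follows Bahadur \cite{Ba}.

\subsection{Plan}

In \S\ref{s2} we collect facts on chaotic expansions, and \S\ref{s3} contains the key estimate. Theorem \ref{general} is proved in \S\ref{s4}, Theorem \ref{main} and its corollary in \S\ref{s5}, and Proposition \ref{sharp} in \S\ref{s6}. Two technical proofs are deferred to \S\ref{s7}.

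\section{Chaotic expansions}\label{s2}

Put $\varrho_j:=\iint G^j\,d\sigma\,d\sigma\ge0$. The chaotic expansion of $S_\ell(M)$ gives
\begin{equation}\label{var}
\Var S_\ell(M)=\sum_{j\ge1}\frac{J_j(M)^2}{j!}\varrho_j,\qquad \varrho_1=0,\quad\varrho_2=\frac1n .
\end{equation}
We use the following known estimates (\cite{MW2,MW3,MR}; see \cite[\S5.1]{Ro}):
\begin{equation}\label{known}
\varrho_3=O(\ell^{-d}),\qquad
\varrho_4\sim\frac{3\log\ell}{2\pi^2\ell^2}\quad(d=2),\qquad
\varrho_{2k}\asymp_k\ell^{-d}\quad(d\ge3,\ k\ge2).
\end{equation}
We also need a bound that is uniform in the order of the moment.

\begin{lemma}\label{moments}
For $j\ge4$ and $(j,d)\neq(4,2)$, we have $\int|G(\xi,\cdot)|^j\,d\sigma\le C\ell^{-d}j^{-d/2}$.
\end{lemma}

In particular,
\begin{equation}\label{rho}
\varrho_j\le C\beta n^{-1}j^{-d/2},\qquad j\ge3 .
\end{equation}
Moreover, for $u\in\R^n$, $w\in L^2(\sigma)$ and every $j\ge1$,
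\begin{equation}\label{schur}
\int\langle u,e_\xi\rangle^2d\sigma=\frac{|u|^2}{n},\qquad
\iint w(\xi)w(\xi')G(\xi,\xi')^j\,d\sigma\,d\sigma\le\frac{C}{n\,j^{d/2}}\|w\|^2 .
\end{equation}
The identity is the orthonormality of the $Y_i$. For $j=1$ the inequality holds because $nG$ is the kernel of an orthogonal projection. For $j\ge2$ the double integral is at most $\|w\|^2\int|G(\xi,\cdot)|^jd\sigma$; we then use $|G|^j\le G^2$ for $j\le4$ and Lemma \ref{moments} for $j\ge5$.

Next, $J_j(1_{(u,\infty)})=\phi(u)H_{j-1}(u)$ for $j\ge1$, and $(\phi H_{j-1})'=-\phi H_j$. Fourier inversion gives $|\phi H_j|\le\E|Z|^j$. Hence, by Stirling's formula,
\begin{equation}\label{herm}
\sup_{\R}\,(\phi H_j)^2/j!\le C(j+1)^{-1/2},\qquad j\ge0 .
\end{equation}
Finally, recall that $\log\Pb$ is concave and that
\begin{equation}\label{mills}
\max(u,0)<-(\log\Pb)'(u)\le1+\max(u,0),\qquad u\in\R .
\end{equation}

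\section{Concentration of the quadratic variation}\label{s3}

\begin{prop}\label{key}
Let $f=M+P$, where $M$ is admissible and $P$ is a polynomial of degree at most two. Put $F:=S_\ell(f)-\E S_\ell(f)$ and $v:=\E F^2$. On an extension of the probability space, $F=W_V$ for a real Brownian motion $W$ and a finite stopping time $V$, and for all $t>0$
\begin{align}
\P\big(|\sqrt V-\sqrt v|>C\sqrt t/n\big)&\le2e^{-t},\label{qv}\\
\P\big(|F|>C(\sqrt{vt}+t/n)\big)&\le4e^{-t}.\label{bern}
\end{align}
The constant depends only on $d$ and on an upper bound for $\|M\|_*+|P''|$.
\end{prop}

\begin{proof}
Write $f_\tau(y):=\E f(y+\sqrt\tau Z)$ and realize $a$ as $B_1$, where $B$ is a Brownian motion in $\R^n$. By It\^o's formula,
\[
F=\int_0^1\langle\Gamma(t,B_t),dB_t\rangle,\qquad
\Gamma(t,a):=\int f'_{1-t}(\langle a,e_\xi\rangle)\,e_\xi\,d\sigma .
\]
The Dambis--Dubins--Schwarz theorem \cite[Ch.~V, \S1]{RY} gives $F=W_V$ with $V:=\int_0^1|\Gamma(t,B_t)|^2dt$, and $\E V=v$. Since
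\begin{equation}\label{max}
\P(|W_V|>b\sqrt{2t},\ V\le b^2)\le2e^{-t},\qquad b,t>0,
\end{equation}
the bound \eqref{bern} follows from \eqref{qv}. We prove \eqref{qv} in three steps.

\medskip\noindent\emph{Step 1: Hermite coefficients at all locations and scales.} For $y\in\R$ and $0<\tau\le1$ let
\[
c_j(y,\tau):=\frac{\tau^{j/2}f^{(j)}_\tau(y)}{\sqrt{j!}}=\frac{\E[f(y+\sqrt\tau Z)H_j(Z)]}{\sqrt{j!}} .
\]
We claim that
\begin{equation}\label{coef}
\sup_{y,\tau}\ \sum_{j\ge2}j^{5/4-d/2}c_j(y,\tau)^2\le C .
\end{equation}
The polynomial affects only the term $j=2$, and changes $c_2$ by at most $|P''|$. So we may take $f=M$. For $d\ge3$ the exponent is negative and Bessel's inequality applies. For $d=2$, the function $M(y+\sqrt\tau\,\cdot)$ is a.e.\ a constant plus a mixture of indicators of half-lines, against a signed measure of total variation at most $\|M\|_*$. Then \eqref{herm} gives $c_j^2\le Cj^{-3/2}$, and \eqref{coef} follows.

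\medskip\noindent\emph{Step 2: adapted perturbations.} Let $B$ be a Brownian motion in $\R^n$ for some filtration $(\mathcal F_t)$. Let $u$ be progressively measurable and square integrable, and put $X_t:=B_t+\int_0^tu_s\,ds$. We show that
\begin{equation}\label{lip}
\E\int_0^1|\Gamma(t,X_t)-\Gamma(t,B_t)|^2dt\le\frac{C}{n^2}\,\E\int_0^1|u_s|^2ds .
\end{equation}
Fix $t<1$. The path $s\mapsto X_s+B_t-B_s$, $0\le s\le t$, is absolutely continuous with derivative $u_s$, and joins $B_t$ to $X_t$. Hence $\Gamma(t,X_t)-\Gamma(t,B_t)=\int_0^tD(t,s)\,ds$, where
\[
D(t,s):=\int f''_{1-t}(\langle X_s+B_t-B_s,e_\xi\rangle)\,\langle u_s,e_\xi\rangle\,e_\xi\,d\sigma .
\]
Given $\mathcal F_s$, the field $\langle B_t-B_s,e_\xi\rangle$ is centered Gaussian with covariance $(t-s)G$. Expanding the bounded function $f''_{1-t}$ in Hermite polynomials of this field, we obtain
\[
\E\big[|D(t,s)|^2\,\big|\,\mathcal F_s\big]
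=\sum_{j\ge1}\frac{(t-s)^{j-1}}{(j-1)!}\iint w_{j,s}(\xi)w_{j,s}(\xi')G(\xi,\xi')^j\,d\sigma\,d\sigma ,
\]
where $w_{j,s}(\xi):=f^{(j+1)}_{1-s}(\langle X_s,e_\xi\rangle)\langle u_s,e_\xi\rangle$. One factor $G$ comes from $\langle e_\xi,e_{\xi'}\rangle$. Note that $w_{j,s}$ does not depend on $t$.

By the Cauchy--Schwarz inequality,
\[
\Big|\int_0^tD(t,s)\,ds\Big|^2\le4(1-t)^{-1/4}\int_0^t(1-s)^{5/4}|D(t,s)|^2ds ,
\]
and the Beta integral gives
\[
\int_s^1(1-t)^{-1/4}(t-s)^{j-1}dt\le Cj^{-3/4}(1-s)^{j-1/4}.
\]
Together with \eqref{schur}, these estimates bound the left-hand side of \eqref{lip} by
\begin{align*}
&\frac Cn\,\E\int_0^1\sum_{j\ge1}j^{-3/4-d/2}\frac{(1-s)^{j+1}}{(j-1)!}\|w_{j,s}\|^2ds\\
&\quad=\frac Cn\,\E\int_0^1\!\!\int\sum_{j\ge1}j^{1/4-d/2}(j+1)\,c_{j+1}(\langle X_s,e_\xi\rangle,1-s)^2\,\langle u_s,e_\xi\rangle^2\,d\sigma\,ds .
\end{align*}
Now \eqref{coef} and the identity in \eqref{schur} prove \eqref{lip}.

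\medskip\noindent\emph{Step 3: entropy.} We use F\"ollmer's theorem \cite{Fo,Le}, which states the following. Let $Q$ have finite relative entropy $\mathrm{Ent}(Q)$ with respect to Wiener measure on $C([0,1],\R^n)$. Then under $Q$ the coordinate process is $X=B+\int u$, where $B$ is a Brownian motion for the canonical filtration, $u$ is progressively measurable, and $\E_Q\int_0^1|u_s|^2ds=2\,\mathrm{Ent}(Q)$.

Take for $Q$ the Wiener measure conditioned on an event $A$ of positive probability, so that $\mathrm{Ent}(Q)=\log(1/\P(A))$. By \eqref{lip} and the triangle inequality in $L^2(Q\otimes dt)$,
\[
\big|\sqrt{\E[V\mid A]}-\sqrt v\big|\le\frac Cn\sqrt{\log(1/\P(A))}.
\]
The two choices $A=\{\pm(\sqrt V-\sqrt v)>C\sqrt t/n\}$ give \eqref{qv}.
\end{proof}

\section{Nonlinear functionals and the Defect}\label{s4}

\begin{proof}[Proof of Theorem \ref{general}]
Part (a) is \eqref{bern}.

For (b) and (c) it is enough to treat the sign $+$. By Proposition \ref{key} and Brownian scaling, $\widetilde S_\ell(M)=W_V$ with $\P(|\sqrt V-1|>C\sqrt{t/N})\le2e^{-t}$. Choose $t=x^2+\log N$. Outside an event of probability $2e^{-t}=o(\Pb(x))$, we then have $|V-1|\le\gamma:=C\sqrt{t/N}$, and $\gamma\to0$. In that case $W_V$ lies between the minimum and the maximum of $W$ on $[1-\gamma,1+\gamma]$. By the reflection principle,
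\[
p_--2e^{-t}\le\P(W_V\ge x)\le p_++2e^{-t},\qquad
p_\pm:=\E\,\Pb\Big(\frac{x\mp\sqrt{2\gamma}\,|Z|}{\sqrt{1-\gamma}}\Big).
\]
If $x=o(N^{1/6})$, then $\gamma(1+x)^2\to0$. By \eqref{mills} and concavity, the two integrands divided by $\Pb(x)$ tend to $1$ and are eventually at most $e^{|Z|}$. Dominated convergence gives (b). Part (c) follows from
\[
\tfrac12\,\Pb\big((x+1)/\sqrt{1-\gamma}\big)\le p_-\le p_+\le2\,\Pb\big(x/\sqrt{1+\gamma}\big).
\]

For (d), note that $m$ is smooth on $(0,\infty)$ and $rm'(r)=J_2(M(r\,\cdot))$. For small $|\theta|$, let $r=r_\theta$ be the solution near $1$ of $r^2-1=\theta rm'(r)$, and set
\[
f(y):=M(ry)-m(r)-\tfrac12rm'(r)H_2(y),\qquad \Lambda(\theta):=\theta m(r)-\tfrac12\eta(r)^2 .
\]
Since $|a|^2=n\|T_\ell\|^2$, the change of variable $a\mapsto ra$ gives
\[
\E e^{n\theta S_\ell(M)}=e^{n\Lambda(\theta)}\,\E e^{n\theta S_\ell(f)} .
\]
Here $J_0(f)=J_2(f)=0$, so $S_\ell(f)$ is centered with variance $v\le C\beta/n$, by \eqref{var} and \eqref{rho}. For small $|\theta|$ we have $Cn|\theta|(\sqrt{vt}+t/n)\le C'n\beta+t/2$. Hence Jensen's inequality and \eqref{bern} give $1\le\E e^{n\theta S_\ell(f)}\le Ce^{Cn\beta}$.

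Thus $n^{-1}\log\E e^{n\theta S_\ell(M)}\to\Lambda(\theta)$ in a neighborhood of $0$. Moreover $\Lambda'(\theta)=m(r_\theta)$ and $\Lambda''(0)=J_2(M)^2/2>0$. For a smooth and strictly convex limit, the local G\"artner--Ellis theorem \cite{PS} states that
\[
n^{-1}\log\P(S_\ell(M)\ge\Lambda'(\theta))\to\Lambda(\theta)-\theta\Lambda'(\theta)
\]
for small $\theta>0$. This is (d).
\end{proof}

\section{Excursion volumes}\label{s5}

Put $R:=\|T_\ell\|=|a|/\sqrt n$ and $U:=T_\ell/R$. They are independent, and Gaussian concentration gives
\begin{equation}\label{R}
\P\big(|R-1|>C\sqrt{t/n}\big)\le2e^{-t},\qquad t\ge1 .
\end{equation}
The projection of $S_\ell(u)$ onto the chaoses of order at least three is
\[
\Rc(u):=S_\ell(u)-\Pb(u)-\tfrac12u\phi(u)(R^2-1).
\]
It is a.s.\ continuous in $u$, because the level sets of a nonconstant analytic function are null. By \eqref{var}, \eqref{rho} and \eqref{herm},
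\begin{equation}\label{incr}
\E\Rc(u)^2\le\frac{C\beta}n,\qquad
\E|\Rc(u)-\Rc(u')|^2\le|u-u'|^2\sum_{j\ge3}\frac{\sup(\phi H_j)^2}{j!}\varrho_j\le\frac{C\beta}{n}|u-u'|^2 .
\end{equation}
Proposition \ref{key} applies to $\Rc(u)$ and to $\Rc(u)-\Rc(u')$, with constants independent of $u,u'$.

\subsection{Some ancillary lemmas}

\begin{lemma}\label{chi}
There is an absolute constant $L$ such that, for all $x\in\R$,
\[
\Pb(x+L/\sqrt n)\le\P(\sqrt n\,\eta(R)\ge x)\le\Pb(x-L/\sqrt n).
\]
\end{lemma}

\begin{proof}
The density of $R$ is proportional to $r^{-1}e^{-n\eta(r)^2/2}$, and $\eta\eta'=r-1/r$. So the density of $\sqrt n\,\eta(R)$ is proportional to $\phi(x)g(x/\sqrt n)$, where $g(\eta(r))=\eta(r)/(r^2-1)$ is smooth and positive. Its logarithmic derivative $1/\eta-2r^2\eta/(r^2-1)^2$ tends to $0$ as $r\to0$ and as $r\to\infty$. Hence $|(\log g)'|\le L$. The likelihood ratio of $\sqrt n\,\eta(R)$ is therefore nonincreasing with respect to the law of $Z+L/\sqrt n$, and nondecreasing with respect to that of $Z-L/\sqrt n$. This gives the two stochastic orderings.
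\end{proof}

\begin{lemma}\label{osc}
For $y\in\R$ and $1\le t\le n$, let $\Omega:=\sup_{|u-y|\le\sqrt{t/n}}|\Rc(u)-\Rc(y)|$. Then $\P(\Omega>Ct/n)\le Ce^{-t}$.
\end{lemma}

\begin{proof}
Let $w:=\sqrt{t/n}$. By \eqref{incr}, the largest increment of $\Rc$ across the dyadic subintervals of $[y-w,y+w]$ of generation $k$ has $L^2(\P)$ norm at most $C2^{k/2}2^{-k}w\sqrt{\beta/n}$. Summing over $k$ gives $\E\Omega^2\le C\beta t/n^2$, so $\P(\Omega>t/n)\le C\beta$. This settles the case $t\le\log(1/\beta)$.

Otherwise $t\ge c\log n$. Take a grid of $[y-w,y+w]$, including the endpoints, with mesh at most $1/n$ and at most $4n$ points. Apply \eqref{bern} with $t':=t+\log(4n)\le Ct$ at each grid point $u$. With probability at least $1-4e^{-t}$, all of them satisfy
\[
|\Rc(u)-\Rc(y)|\le C\big(w\sqrt{\beta t'/n}+t'/n\big)\le Ct/n .
\]
By \eqref{R} we may also assume $R\le C$. Then $\Rc$ is a monotone function plus a $C$-Lipschitz one. So $\Omega$ exceeds the maximum over the grid by at most $C/n$.
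\end{proof}

For $y\in[z/2,2z]$ let $q=q(y):=\max\{u:\sigma\{U>u\}\ge\Pb(y)\}$. It is independent of $R$, and
\begin{equation}\label{event}
\{S_\ell(z)\ge\Pb(y)\}=\{Rq\ge z\}.
\end{equation}

\begin{lemma}\label{quant}
Let $y\in[z/2,2z]$ and $1\le t\le cn$. With probability at least $1-Ce^{-t}$,
\[
|\Rc(y)|\le C\sqrt{t/n}\qquad\text{and}\qquad|q-y-\Rc(y)/\phi(y)|\le Ct/n .
\]
\end{lemma}

\begin{proof}
Let $w:=\sqrt{t/n}$. By \eqref{bern}, \eqref{R} and \eqref{incr}, we may assume that $|R-1|$ and $|\Rc(y)|/\phi(y)$ are at most $C_0w$. If $|u-y|\le(C_0+1)w$, then $|Ru-y|\le C_1w$, with $C_1\ge1$. We may also assume the conclusion of Lemma \ref{osc}, with $C_1^2t$ in place of $t$. For all such $u$, Taylor's formula gives
\begin{align*}
\sigma\{U>u\}=S_\ell(Ru)&=\Pb(Ru)+\tfrac12Ru\,\phi(Ru)(R^2-1)+\Rc(Ru)\\
&=\Pb(y)-\phi(y)(u-y)+\Rc(y)+O(w^2),
\end{align*}
because the terms linear in $R-1$ cancel.

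Take $u_\pm:=y+\Rc(y)/\phi(y)\pm C_2w^2$ with $C_2$ large, and then $c$ so small that $C_2w\le1$. The points $u_\pm$ are in the allowed range, and $\sigma\{U>u_+\}<\Pb(y)<\sigma\{U>u_-\}$. Hence $u_-\le q\le u_+$.
\end{proof}

The last lemma concerns only Brownian motion. It is proved in \S\ref{s7}.

\begin{lemma}\label{comp}
Let $W$ be a Brownian motion, $V$ a finite stopping time and $\Delta$ a random variable in $[-\infty,\infty]$. Let $0\le v\le1$ and $\eps,K>0$, and suppose that
\[
\P\big(|\sqrt V-\sqrt v|>\eps\sqrt t\ \text{ or }\ |\Delta|>\eps t\big)\le Ke^{-t},\qquad1\le t\le\eps^{-2}.
\]
Then, with constants depending only on $K$, for $\eps(1+|x|)\le c$,
\[
\E\,\Pb(x-W_V-\Delta)=\Pb\Big(\frac{x}{\sqrt{1+v}}+O\big(\eps(1+vx^2)\big)\Big).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{main}}

Write $s=\Pb(y)$ with $y$ close to $z$, and set
\[
x':=\sqrt n\,\eta(z/y),\qquad X:=\sqrt n\,\frac{z\,\eta'(z/y)}{y^2\phi(y)}\,\Rc(y),\qquad b(y):=\E X^2 .
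\]
By \eqref{incr}, $b(y)\le C\beta$ and $\sqrt b$ is $C\sqrt\beta$-Lipschitz. Hence
\begin{equation}\label{by}
|b(y)-b(z)|\le C\beta|y-z|\le C\beta|x'|/\sqrt n .
\end{equation}
Since $\Var(R^2)=2/n$ and $\eta'(1)=\sqrt2$, orthogonality of the chaoses gives
\begin{equation}\label{bz}
\Var S_\ell(z)=\frac{z^2\phi(z)^2}{2n}(1+b(z)).
\end{equation}
So the number $x$ in the theorem equals $x'/\sqrt{1+b(z)}$.

Condition on $U$ in \eqref{event} and apply Lemma \ref{chi}. The probability $\P(S_\ell(z)\ge s)$ lies between the two numbers
\[
\E\,\Pb\big(\sqrt n\,\eta(z/q)\pm L/\sqrt n\big),
\]
with the convention $\eta(z/q)=+\infty$ if $q\le0$. Define $\Delta_\pm$ by $\sqrt n\,\eta(z/q)\pm L/\sqrt n=x'-X-\Delta_\pm$. Lemma \ref{quant} and Taylor's formula give
\[
\P(|\Delta_\pm|>Ct/\sqrt n)\le Ce^{-t},\qquad1\le t\le cn .
\]
By Proposition \ref{key} and scaling, $X=W_V$ with $\P(|\sqrt V-\sqrt{b(y)}|>C\sqrt{t/n})\le2e^{-t}$. Thus Lemma \ref{comp} applies with $v=b(y)$ and $\eps=C/\sqrt n$, for $C$ large. For $|y-z|$ small it yields
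\[
\P(S_\ell(z)\ge s)=\Pb\Big(\frac{x'}{\sqrt{1+b(y)}}+O\Big(\frac{1+\beta x'^2}{\sqrt n}\Big)\Big).
\]
By \eqref{by}, replacing $b(y)$ with $b(z)$ costs $O(\beta x'^2/\sqrt n)$. This proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor}}

As $\rho\to0$,
\[
\eta(1+\rho)=\sqrt2\Big(\rho-\frac{\rho^2}6\Big)+O(\rho^3),\qquad
\frac{\Pb(z/(1+\rho))-\Pb(z)}{z\phi(z)}=\rho+\frac{z^2-2}2\rho^2+O(\rho^3).
\]
Eliminate $\rho$ and use \eqref{bz}. For $|x|\le c\sqrt n$, Theorem \ref{main} becomes
\[
\P(\widetilde S_\ell(z)\ge x)=\Pb\left(x-\frac{(3z^2-5)x^2}{6\sqrt{2n}}+O\Big(\frac{1+\beta x^2}{\sqrt n}+\frac{|x|^3}n\Big)\right).
\]
The bounds are continuous in $x$, so they also hold for $\P(\widetilde S_\ell(z)>x)$. With \eqref{mills}, this gives (a) and (b).

For fixed $\delta=s-\Pb(z)>0$, the number $x$ of Theorem \ref{main} satisfies $x^2=2nI(s)/(1+b(z))$. Hence
\[
\log\P(S_\ell(z)\ge s)=-\frac{nI(s)}{1+b(z)}-\frac12\log n+O(n\beta\delta^3)+O_\delta(1),
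\]
and similarly for the lower tail. This gives (c).

If $d=2$, then \eqref{known} and Lemma \ref{moments} give
\[
\Var\Rc(z)=\tfrac1{24}\phi(z)^2H_3(z)^2\varrho_4+O(\ell^{-2}).
\]
Since $n=2\ell+1$, it follows that $nb(z)=\big((z^2-3)^2/(2\pi^2)+o(1)\big)\log\ell$ and $nb(z)^2\to0$. This proves (d).\qed

\section{On the range of validity}\label{s6}

Both counterexamples come from adding a deterministic $h\in\mathcal H_\ell$ to $T_\ell$. Suppose that $|M|\le1$ and $\int\E M(Z+h)\,d\sigma\ge s+\delta$, with $0<\delta\le1$. Then $\int M(T_\ell+h)\,d\sigma\ge s$ with probability at least $\delta/2$. Adding $h$ translates $a$ by a vector of length $\sqrt n\,\|h\|$. Half-spaces are extremal for a Gaussian shift, by the Neyman--Pearson lemma, so
\begin{equation}\label{shift}
\P(S_\ell(M)\ge s)\ge\Pb\big(\sqrt n\,\|h\|+\sqrt{2\log(2/\delta)}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{sharp}(a)]
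Take the zonal harmonic $h=\lambda\sqrt n\,G(\xi_0,\cdot)$, for which $\|h\|=\lambda$. Darboux's formula \cite[Theorem 8.21.8]{Sz} gives, locally uniformly in $\theta\in(0,\pi)$,
\[
\sqrt n\,G_\ell(\cos\theta)=A(\theta)\cos\big((\ell+\tfrac{d-1}2)\theta-\tfrac{(d-1)\pi}4\big)+o(1),
\qquad A(\theta)=\frac{\alpha_d}{(\sin\theta)^{(d-1)/2}},
\]
with $\alpha_d>0$ and $\alpha_2=2/\sqrt\pi$. Consequently
\[
\int\Pb(z-h)\,d\sigma\longrightarrow s_\lambda:=\P(Z+\lambda A(\theta)\cos\omega>z).
\]
Here $Z,\theta,\omega$ are independent, $\theta$ is the colatitude of a uniform point and $\omega$ is a uniform angle. By \eqref{shift}, it suffices to find $\lambda>0$ and $r>1$ such that $s_\lambda>\Pb(z/r)$ and $\lambda^2<\eta(r)^2$. We then take $s=\Pb(z/r)$.

Let $d=2$. As $\lambda\to\infty$, dominated convergence and $1/A\le\sqrt\pi/2$ give
\[
s_\lambda=\frac12-\frac{z\,\E[1/A]+o(1)}{\pi\lambda}\ge\frac12-\frac{z+o(1)}{2\sqrt\pi\,\lambda}.
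\]
On the other hand, as $r\to\infty$ we have $\Pb(z/r)=\frac12-\frac{z+o(1)}{\sqrt{2\pi}\,r}$ and $\eta(r)\sim r$. So $\lambda=4r/5$ works for large $r$.

For general $d$, take $\lambda=1$ and $r=2$, so that $\eta(r)^2=3-2\log2>1$. For large $z$,
\[
s_1\ge\tfrac16\P(A\ge2z)\ge c_d\,z^{-2d/(d-1)}>\Pb(z/2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}(b)]
We may assume $|M|\le1$. By \eqref{var}--\eqref{rho}, $\Var S_\ell(M)\asymp\ell^{-d}$. So $N\asymp\ell^{d-2}$, and $\tau\sqrt N$ standard deviations amount to a quantity of order $\tau/\ell$. The function
\[
g(t):=\tfrac12\E[M(Z+t)+M(Z-t)]-\E M(Z)=\sum_{k\ge2}\frac{J_{2k}(M)}{(2k)!}t^{2k}
\]
is even, has bounded derivatives, and satisfies $|g(t)|\le Ct^2$.

Consider the Gaussian beam $\psi(\xi):=\lambda\operatorname{Re}(\xi_1+i\xi_2)^\ell\in\mathcal H_\ell$. Under $\sigma$, the variable $\xi_1^2+\xi_2^2$ has law $\mathrm{Beta}(1,\frac{d-1}2)$. It follows that $\|\psi\|^2\asymp\lambda^2\ell^{-(d-1)/2}$. It also follows that the ratio $\int\psi^{2k}d\sigma/(\lambda^{2k-2}\|\psi\|^2)$, which is at most $1$, has a positive limit for each $k$. We can therefore fix a small $\lambda>0$ such that $\|\psi\|^{-2}\int g(\psi)\,d\sigma\to\gamma\ne0$. Replacing $M$ by $-M$ if necessary, assume $\gamma>0$.

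Let $h$ be a sum of $K$ independent uniformly rotated copies of $\psi$; each copy is symmetric in law. Put $\eps:=K\|\psi\|^2$. As $d\ge3$, we can choose $K$ so that $C_0\tau/\ell\le\eps\le2C_0\tau/\ell$, for any large constant $C_0$. The function $\frac12[g(u+w)+g(u-w)]-g(u)-g(w)$ is even in each variable and vanishes on the axes, so it is $O(u^2w^2)$. Adding the copies one at a time, we get for large $\ell$
\[
\E\int g(h)\,d\sigma=K\int g(\psi)\,d\sigma+O(\eps^2)\ge\gamma\eps/2 .
\]
Symmetry also gives $\E\|h\|^4\le3\eps^2$. Thus, for $C_1$ large, the event $\|h\|^2>C_1\eps$ contributes at most $\gamma\eps/4$ to this expectation. Some realization of $h$ therefore has $\|h\|^2\le C_1\eps$ and $\int g(h)\,d\sigma\ge\gamma\eps/4$.

Apply \eqref{shift} to $h$ or to $-h$, with $\delta=\gamma\eps/8$. We obtain
\[
\log\P\big(S_\ell(M)-\E S_\ell(M)\ge\gamma\eps/8\big)\ge-C(n\eps+\log\ell)\ge-C\tau N .
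\]
For $C_0$ large, this is the claim.
\end{proof}

\section{Technical proofs}\label{s7}

\subsection{Proof of Lemma \ref{moments}}

Let $0\le\theta\le\pi/2$ and $t:=\ell\theta$. We use three facts.
\begin{itemize}
\item $G_\ell(\cos\theta)=1-\ell(\ell+d-1)\theta^2/(2d)+O(t^4)$. This follows from Bernstein's inequality, since $G_\ell(\cos\theta)$ is a cosine polynomial of degree $\ell$ bounded by $1$.
\item Locally uniformly in $t$, $G_\ell(\cos(t/\ell))$ converges to the characteristic function of one coordinate of a uniform point on $\mathbb S^{d-1}$ \cite[Theorem 8.1.1]{Sz}. This limit has modulus less than $1$ for $t>0$.
\item For $t\ge1$, $|G_\ell(\cos\theta)|\le Ct^{-(d-1)/2}$ \cite[Theorem 7.32.2]{Sz}.
\end{itemize}
Applied for small, intermediate and large $t$ respectively, they give $|G_\ell(\cos\theta)|\le(1+ct^2)^{-(d-1)/4}$ for some small $c$. Since $|G_\ell|$ is even,
\[
\int|G(\xi,\cdot)|^jd\sigma\le C\ell^{-d}\int_0^\infty(1+ct^2)^{-j(d-1)/4}\,t^{d-1}dt .
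\]
Under our assumptions $j(d-1)>2d$, and this Beta integral is $O(j^{-d/2})$.\qed

\subsection{Proof of Lemma \ref{comp}}

Since $1-\Pb(u)=\Pb(-u)$, we may assume $x\ge0$. Put
\[
x_0:=\frac x{\sqrt{1+v}},\qquad k:=1+x,\qquad p:=1+vx^2,\qquad\kappa:=\eps k\le c .
\]
Note that $vk^2\le2p\le2k^2$. Let $\Theta\in[1,\infty]$ be the least $t\ge1$ for which
\[
|\sqrt V-\sqrt v|\le\eps\sqrt t,\qquad|\Delta|\le\eps t,\qquad|W_V|\le\sqrt{2t}\,(\sqrt v+\eps\sqrt t).
\]
By \eqref{max}, $\P(\Theta>t)\le(K+2)e^{-t}$ for $1\le t\le\eps^{-2}$.

Let $\mathcal E:=\{\eps\sqrt\Theta\le\alpha\}$. The small constant $\alpha\le1/8$ is fixed below, and $c$ is then taken small in terms of $\alpha$ and $K$. As $1/\Pb(x_0)\le Ce^{k^2}$, we have
\begin{equation}\label{bad}
\P(\mathcal E^c)/\Pb(x_0)\le C\exp\big((c^2-\alpha^2)\eps^{-2}\big)\le\eps .
\end{equation}
On $\mathcal E$, the quantity $D:=\sqrt{v\Theta}+\eps\Theta$ satisfies
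\[
D\le2\sqrt\Theta,\qquad|W_V|\le2D,\qquad|V-v|\le2\eps D\le\tfrac12 .
\]

\medskip\noindent\emph{Step 1: an exact identity.} The process $\Pb((x-W_t)/\sqrt{1+v-t})$ is a bounded martingale for $t\le v+1/2$. Stopping it at $V':=\min(V,v+1/2)$ gives
\[
\E\,\Pb(A')=\Pb(x_0),\qquad A':=\frac{x-W_{V'}}{\sqrt{1+v-V'}} .
\]
Let $\mu$ be the measure with density $1_{\mathcal E}\Pb(A')/\Pb(x_0)$ with respect to $\P$. By \eqref{bad}, its mass lies in $[1-\eps,1]$. On $\mathcal E$ we have $V'=V$ and $|A'-x_0|\le C(D+vx)$. By concavity and \eqref{mills}, the density of $\mu$ is at most
\[
\exp(k|A'-x_0|)\le\exp\big(Ck\sqrt{v\Theta}+C\kappa\Theta+Cp\big)\le\exp(C_1p+\Theta/2).
\]
Hence $\int e^{\Theta/4}d\mu\le Ce^{C_1p}$. With $\Theta':=(\Theta-4C_1p)_+$, this gives
\begin{equation}\label{tilt}
\int e^{\Theta'/4}\,d\mu\le C .
\end{equation}

\medskip\noindent\emph{Step 2: comparison.} Let $A:=x-W_V-\Delta$. On $\mathcal E$,
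\[
|A-A'|\le C\eps(x+D)D+\eps\Theta\le C\eps(p+\Theta),\qquad|A|+|A'|\le C(k+\sqrt\Theta).
\]
By \eqref{mills} and $\sqrt p\le k$, the variable $\Xi:=\log(\Pb(A)/\Pb(A'))$ satisfies on $\mathcal E$
\[
|\Xi|\le C\eps(k+\sqrt{\Theta'})(p+\Theta')\le C\kappa p+\Xi',\qquad\Xi':=C_2(\kappa+\eps\sqrt{\Theta'})\Theta' .
\]
The constant $C_2$ does not depend on $\alpha$ or $c$. We can thus choose them so that $\Xi'\le\Theta'/8$ on $\mathcal E$. Then \eqref{tilt} gives $\int\Xi'e^{\Xi'}d\mu\le C\kappa$, and so $\int e^{\pm\Xi'}d\mu=1+O(\kappa)$. Therefore $\int e^{\Xi}d\mu=e^{O(\kappa p)}$.

By \eqref{bad}, the ratio $\E\Pb(A)/\Pb(x_0)$ lies between $\int e^\Xi d\mu$ and $\int e^\Xi d\mu+\eps$. We conclude that
\[
|\log\E\Pb(A)-\log\Pb(x_0)|\le Ck\,\eps p .
\]
On the interval $|u-x_0|\le k/2$, the function $-(\log\Pb)'$ is bounded below by an absolute constant times $k$. Since $\eps p\le\kappa k$ and $\kappa$ is small, it follows that $\E\Pb(A)=\Pb(x_0+O(\eps p))$.\qed

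\end{document}
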